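# Prediction-Specific Design for Convex Chasing: Tight Consistency–Robustness Tradeoffs in $\ell_p$ Norms

Claude

*Autonomous unpublished manuscript*

## Abstract

In convex function chasing with black-box advice, an online algorithm should pay at most $1+\epsilon$ times the cost of the advice while remaining competitive when the advice is poor. In $\ell_p^d$, the best published robustness for this task is $d\cdot 2^{O(1/\epsilon)}$, and the best published lower bound is $\Omega(d+1/\epsilon)$. We close this gap for every $p\in(1,\infty)$ with $p\ne2$. Once $d$ is at least polylogarithmic in $1/\epsilon$, the optimal robustness is $\Theta(d\,\epsilon^{-\kappa_p})$, for both convex functions and convex bodies. The exponent $\kappa_p$ is the worst-case asymmetry of the Bregman divergence of $|x|^p$; for example, $\kappa_4=\kappa_{4/3}=2+\sqrt3$. Our approach is prediction-specific. We fix the path of the advice, ask how quickly a consistent algorithm can retreat from that path, and commit to the advice only as far as such a retreat remains affordable. This gives an explicit deterministic algorithm and matching lower bounds. For $p\in\{1,\infty\}$, we show that exponential robustness is necessary already in the plane.

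## 1 Introduction

Convex function chasing models sequential decisions that are costly to change. In each round an algorithm sees a convex cost function, selects a point, and pays the function value plus the distance it moved. The problem and its special case, convex body chasing, go back to Friedman and Linial [1]. In dimension $d$ the best competitive ratio is now known to be of order $d$ [2, 3, 4]. Because this guarantee is weak in high dimension, it is natural to supply the algorithm with the decisions of a learned policy. One then asks for *consistency*, a cost close to that of the advice, and for *robustness*, a bounded competitive ratio whatever the advice does [5, 6].

Christianson, Handina and Wierman [7] studied this question in general normed spaces. They obtained polynomial robustness, but only with consistency bounded away from $1$. Christianson, Shen and Wierman [8] later reached consistency $1+\epsilon$, at the price of a factor $2^{O(1/\epsilon)}$ in robustness. That algorithm applies to all metrical task systems and makes no use of the geometry of the norm. The known lower bound for $\ell_p$ with $1<p<\infty$ is only linear in $1/\epsilon$ [9]. This leaves the following question:

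<p align="center"><i>How much robustness does (1+ε)-consistency cost in convex chasing, and which feature of the norm sets the price?</i></p>

We answer it for the non-Euclidean $\ell_p$ norms with an analysis that resembles the prediction-specific viewpoint of Li, Christianson and Li [10]. They fix the prediction, impose one guarantee as a constraint, and optimize the other. Here the prediction is a path. Two paths of equal cost can be very unequally hard to abandon, and the hardest ones determine the tradeoff.

**Table 1.** Optimal robustness at consistency $1+\epsilon$. Here $1<p<\infty$ and $p\neq2$, and constants depend on $p$.

| Setting | Previous lower bound | Previous upper bound | This work |
|---|---|---|---|
| $\ell_p^d$, $d\ge K_p\ln^3(1/\epsilon)$ | $\Omega(d+1/\epsilon)$ [4, 9] | $d\,2^{O(1/\epsilon)}$ [3, 8] | $\Theta(d\,\epsilon^{-\kappa_p})$ (Theorem 5.2) |
| $\ell_p$, relative to a given baseline | $\Omega(1/\epsilon)$ [9] | $2^{O(1/\epsilon)}$ [8] | $\Theta(\epsilon^{-\kappa_p})$ (Theorems 4.1, 5.1) |
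| $\ell_1^2$ and $\ell_\infty^2$ | $\Omega(1/\epsilon)$ [9] | $2^{O(1/\epsilon)}$ [3, 8] | $2^{\Theta(1/\epsilon)}$ (Theorem 3.1) |

### 1.1 Contributions

**Tight Tradeoffs.** We give a deterministic algorithm that combines the advice with any baseline. It pays at most $1+\epsilon$ times the cost of the advice and $O(\epsilon^{-\kappa})$ times the cost of the baseline (Theorem 4.1). It works in any dimension and in every smooth norm whose asymmetry (Definition 2) is at most $\kappa$.

In $\ell_p$ we prove that this is optimal up to a constant factor (Theorem 5.1). The same theorem shows that the price of consistency and the price of dimension multiply, which yields the rate $\Theta(d\,\epsilon^{-\kappa_p})$. In a fixed dimension $d$, we determine the exponent of $1/\epsilon$ to within $O(1/d)$ (Theorem 5.3).

**Techniques.** For a fixed advice path, the fastest consistent retreat is the solution of a convex program. We bound its value by a dual certificate that is valid in every norm (Lemma 2). A path that scales a small, rotating set of coordinates differently from the rest makes this certificate tight in $\ell_p$. On the algorithmic side, a single scalar records how much retreat the algorithm can afford, and it is updated according to the direction in which the advice actually moves.

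### 1.2 Related Work

**Convex Chasing.** Argue et al. [2] and Sellke [3] gave $O(d)$-competitive algorithms. Christianson [4] recently proved a linear lower bound in every norm, improving on the bound $\sqrt d$ of [1] in Euclidean space.

**Chasing with Advice.** Antoniadis et al. [11] combine the advice with a $C$-competitive algorithm by doubling, and obtain consistency $9$ and robustness $9C$. On the line, Rutten et al. [9] achieve robustness $O(1/\epsilon^2)$ and prove the lower bound $1/(2\epsilon)$. They also prove exponential lower bounds for non-convex costs.

The closest works are [7] and [8]. The algorithm of [7] has robustness $O(C/\epsilon^2)$ and consistency $\mu+\epsilon$, where $\mu\ge\sqrt2$ is the rectangular constant of the space. It plays on the segment between the advice and the baseline, as ours does. The paper [8] gives the exponential upper bound above and shows that it cannot be improved for general metrical task systems. Our lower bounds share with those of [8, 9] the idea of advice that travels geometrically far while the algorithm is unable to leave it.

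**Prediction-Specific Design.** The framework of [10] uses bi-level optimization and per-prediction duality to solve ski rental and one-max search; it does not treat chasing. Lechowicz et al. [12] optimize subject to a consistency constraint in a chasing problem with a long-term demand constraint.

**Asymmetry of Bregman Divergences.** The number $1/\kappa_p$ is the *symmetry coefficient* of $|x|^p$, a notion from the analysis of first-order methods [13]. Kindermann [14] bounded it, and Nilsson and Giselsson [15] studied it in detail. We claim no novelty for the constant, only for its role in online algorithms.

## 2 Problem Formulation

Let $X$ be a normed space. All trajectories start at the origin. In round $t$ the algorithm sees a convex function $f_t:X\to[0,\infty)$ and an advice point $a_t$. It chooses $x_t$ and pays $f_t(x_t)+\|x_t-x_{t-1}\|$. In *convex body chasing*, $f_t$ is instead the $\{0,\infty\}$-indicator of a nonempty closed convex set $K_t$, and $a_t\in K_t$. We write $\mathrm{ALG}$, $A$ and $\mathrm{OPT}$ for the total costs of the algorithm, the advice and the offline optimum.

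### 2.1 Consistency and Robustness

**Definition 1** (following [7]). An algorithm is **$(1+\epsilon)$-consistent** if $\mathrm{ALG}\le(1+\epsilon)A$, and **$\gamma$-robust** if $\mathrm{ALG}\le\gamma\,\mathrm{OPT}$, for all instances and all advice. If it also observes online a baseline $(b_t)$ of total cost $B$, it is **$(1+\epsilon,\gamma)$-bicompetitive** if always $\mathrm{ALG}\le\min\{(1+\epsilon)A,\gamma B\}$.

Two standard reductions apply (see [3]). First, replacing a randomized algorithm by its mean trajectory does not increase its cost, so we consider only deterministic algorithms. Second, lower bounds for functions may use bodies as requests. Indeed, we can present $K$ as $2\,\mathrm{dist}(\cdot,K)$, and projecting the response onto $K$ does not increase its cost.

Let $C(X)$ be the optimal competitive ratio of body chasing in $X$ without advice. We use two results from the literature.

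* **Fact 1** [3]. Every $d$-dimensional normed space has a $(d+1)$-competitive algorithm for chasing functions and a $d$-competitive algorithm for chasing bodies.
* **Fact 2** [4]. Every $d$-dimensional normed space has $C(X)=\Omega(d)$.

Fact 2 is used only to replace $C(X)$ by $d$ in Theorem 5.2.

### 2.2 The Asymmetry of a Norm

A norm is *smooth* if every unit vector $u$ has a unique functional $J_u$ of norm one with $J_u(u)=1$. In that case $J_u$ is the derivative of the norm at $u$.

**Definition 2** (Asymmetry). A smooth norm has **asymmetry at most $\kappa$** if, for all unit vectors $u,v$,
$$1-J_v(u)\le\kappa\,\big(1-J_u(v)\big).$$

For $1<p<\infty$, let $p'=p/(p-1)$ and $y^{\langle p-1\rangle}=\operatorname{sgn}(y)|y|^{p-1}$. Define
$$\Delta(x,y)=\frac{|x|^p}{p}+\frac{|y|^p}{p'}-x\,y^{\langle p-1\rangle},\qquad \kappa_p=\sup_{s\ne1}\frac{\Delta(1,s)}{\Delta(s,1)} .$$

**Lemma 1.** *Let $1<p<\infty$ and $p\neq 2$. The supremum defining $\kappa_p$ is attained at some $\xi\ne1$. Moreover $\kappa_p=\kappa_{p'}\ge\max\{p-1,1/(p-1)\}>1$, and the $\ell_p$ norm has asymmetry at most $\kappa_p$ in every dimension.*

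The proof is in Appendix A. For $p=4$ the ratio equals $(3s^2+2s+1)/(s^2+2s+3)$, whose maximum is $2+\sqrt3$.

## 3 Optimization-Based Design

### 3.1 Bi-Level Formulation

Suppose the origin is a safe place to stay. If the algorithm is at $(1-\delta)a$ while the advice is at $a$, we call $\delta$ its *lag*. We say that the algorithm is *committed* to a unit vector $a_0$ if the advice is at $a_0$, the advice has paid exactly $1$ so far, and the algorithm is within $2\epsilon$ of $a_0$.

From a committed state, fix a specific prediction, namely a path $a_1,\dots,a_n$. Let the $k$-th request be the segment $[0,a_k]$, so that staying at the origin is free. Write $D_k=\|a_k\|$ and $m_k=\|a_k-a_{k-1}\|$.

**Problem 1 ($\mathcal P_1$): Retreat from a given prediction.** With $x_0=a_0$, $x_k=(1-\delta_k)a_k$ and $\delta_k\in[0,1]$, maximize $\delta_n$ subject to
$$\sum_{j\le k}\|x_j-x_{j-1}\|+\delta_kD_k\le5\epsilon+(1+\epsilon)\sum_{j\le k}m_j\qquad(1\le k\le n).\tag{1}$$

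Constraint (1) says that the algorithm can still rejoin the advice without violating consistency. We will see that on the worst paths the lag grows like $D_k^{1/\kappa}$. This suggests that an algorithm with lag $\delta$ can be dragged a distance of about $\delta^{-\kappa}$, and it motivates a second problem. Let $\beta$ be the cost the baseline has paid so far, and let $\rho$ be a robustness target.

**Problem 2 ($\mathcal P_2$): Commit within the budget.** Minimize the excess cost $\int_0^1\delta(\beta)\,d\beta$ subject to $\delta(\beta)\ge\min\{1,(\rho\beta)^{-1/\kappa}\}$.

The optimum makes every constraint tight. For $\kappa>1$ its value is $\Theta(\rho^{-1/\kappa})$, which points to $\rho\approx\epsilon^{-\kappa}$. Problem 2 serves only as a design guide, and no proof depends on it.

### 3.2 A Dual Certificate

For each step choose a functional $\ell_k$ of norm at most one with $\ell_k(a_k-a_{k-1})=m_k$, and set
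$$P_k=D_{k-1}-\ell_k(a_{k-1}),\qquad P_k^+=D_k-\ell_k(a_k),\qquad G_k=\prod_{j\le k}\frac{P_j}{P_j^+}.$$
The difference $P_k-P_k^+=m_k-(D_k-D_{k-1})\ge0$ is the *waste* of the advice, the part of its movement that does not take it further from the origin. Informally, $P_k$ is the price of one unit of lag, and the waste is the dividend that lag earns.

**Lemma 2.** *Suppose $P_1\le P_2\le\cdots\le P_n$ and every $P_k^+$ is positive. A $(1+\epsilon)$-consistent algorithm committed to $a_0$ satisfies (1), and every solution of (1) satisfies*
$$\delta_k\le\epsilon\,G_k\Big(\frac5{P_1}+\sum_{j\le k}\frac{m_j}{P_jG_{j-1}}\Big).$$

### 3.3 Warm-Up: $\ell_1$ and $\ell_\infty$

In $\ell_1$ the advice can keep turning without any waste, so lag earns nothing.

**Theorem 3.1.** *Let $\epsilon\le1/9$ and $d\ge2$. Every $(1+\epsilon)$-consistent algorithm for function chasing in $\ell_1^d$ or $\ell_\infty^d$ has robustness at least $2^{2/(3\epsilon)-7}$.*

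Lemma 2 and Theorem 3.1 are proved in Appendix B.

## 4 An Algorithm for Norms of Bounded Asymmetry

Our algorithm keeps a *reserve* $Q$. The reserve grows when the baseline pays and shrinks when the advice wastes. If $D$ is the distance between the advice and the baseline, the lag is of order $(D/Q)^{1/\kappa}$ for $D\le Q$, in line with Problem 2.

We first make sure that the baseline is never much more expensive than the advice. This is the doubling argument of [11], whose proof we include for completeness.

**Lemma 3.** *From the advice and a baseline one can compute online a trajectory of cost at most $16\min\{A,B\}$.*

Write $z_+=\max\{z,0\}$ and $z_-=\max\{-z,0\}$.

> **Algorithm 1. PSC: Prediction-Specific Chasing**
>
> **Input:** $\kappa>1$ and $\rho>0$. Set $\eta=2^{-\kappa}/6$ and $Q=0$. Let $(b_t)$ be the trajectory from Lemma 3. In round $t$:
>
> 1. Set $\omega=\|a_t-a_{t-1}\|+\|a_{t-1}-b_{t-1}\|-\|a_t-b_{t-1}\|$ and $s=f_t(a_t)-f_t(b_t)$.
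> 2. Update $Q\leftarrow(Q-\eta\omega)_++\rho\|b_t-b_{t-1}\|$.
> 3. Update $Q\leftarrow(Q-\eta s_+)_++\rho s_-$.
> 4. Let $D=\|a_t-b_t\|$, and let $w\in[0,1]$ solve $\dfrac{w(1+w)}{1-w}=(D/Q)^{1/\kappa}$. Take $w=0$ if $D=0$, and $w=1$ if $Q=0<D$.
> 5. Play $x_t=b_t+(1-w)^\kappa(a_t-b_t)$.

**Theorem 4.1.** *Let $X$ be a smooth normed space of any dimension with asymmetry at most $\kappa$, where $\kappa>1$. For $\epsilon\in(0,1]$, set*
$$\rho=\Big(\frac{136\,\kappa^2}{(\kappa-1)\,\epsilon}\Big)^{\kappa}.$$
*Then PSC is $\big(1+\epsilon,\ 16(6\cdot2^\kappa\rho+5)\big)$-bicompetitive, for both functions and bodies. In particular, with the baseline of Fact 1 it is $(1+\epsilon)$-consistent and $O_p(d\,\epsilon^{-\kappa_p})$-robust in $\ell_p^d$, for every $d$ and every $p\in(1,\infty)\setminus\{2\}$.*

The proof is in Appendix C. Its main step shows that, whichever way the advice moves, the algorithm wastes no more than the advice does. The factor $1+w$ in line 4 leaves a margin of order $w^2$ in this inequality. That margin pays for draining the reserve and does not affect the exponent.

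## 5 Matching Lower Bounds

Fix $p\in(1,\infty)\setminus\{2\}$ and write $\kappa=\kappa_p$ and $L=\ln(1/\epsilon)$. From here on, constants depend only on $p$ unless we say otherwise. The lower bound has two stages, both proved in Appendix D.

### 5.1 A Prediction That Is Hard to Abandon

**Lemma 4.** *There are constants $c,K>0$ with the following property. Let $\epsilon$ be sufficiently small, let $N=\lceil KL^3\rceil$, and let $a_0=N^{-1/p}(1,\dots,1)\in\ell_p^N$. Then there is an advice path along which segment requests force every $(1+\epsilon)$-consistent algorithm committed to $a_0$ to reach a point of norm at least $c\,\epsilon^{-\kappa}$.*

The path multiplies most coordinates by $1+h$ in each step and a small fraction of them by $1+\xi h$. The fraction must tend to zero for the exponent to be exactly $\kappa$. It must do so slowly, since a falling price would let the algorithm buy lag cheaply.

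### 5.2 Forcing Commitment

Write $\ell_p^d=\ell_p^N\oplus_p\ell_p^{d-N}$, with $a_0$ in the first summand. Let $K_1,K_2,\dots$ be bodies inside the ball of radius $r$ in the second summand. Request the cones $\mathrm{conv}(K_t\cup\{a_0\})$, with advice $a_0$ throughout. The response has the form $x_t=(1-\delta_t)a_0+\delta_ty_t$ with $y_t\in K_t$, starting from $\delta_0=1$ and $y_0=0$.

**Lemma 5.** *Let $r\le1/(L+1)$. If a $(1+\epsilon)$-consistent algorithm has $\delta_t>\epsilon$ for all $t\le T$, then $\sum_{t\le T}\|y_t-y_{t-1}\|\le p+2$.*

Thus an algorithm that stays uncommitted must solve an ordinary chasing problem at constant cost. A hard instance rules this out while charging the offline optimum very little.

### 5.3 The Optimal Tradeoff

**Theorem 5.1.** *Let $\epsilon$ be sufficiently small and $d>N$. For body chasing in $\ell_p^d$, and hence for function chasing:*

1. *every $(1+\epsilon)$-consistent algorithm has robustness $\Omega\big(C(\ell_p^{d-N})\,\epsilon^{-\kappa_p}\big)$;*
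2. *every $(1+\epsilon,\gamma)$-bicompetitive algorithm has $\gamma=\Omega(\epsilon^{-\kappa_p})$.*

For $d\ge2N$, Fact 2 gives $C(\ell_p^{d-N})=\Omega(d)$. Combining Theorems 4.1 and 5.1 therefore proves our main result.

**Theorem 5.2.** *For every $p\in(1,\infty)\setminus\{2\}$ there is $K_p$ such that the following holds for all sufficiently small $\epsilon$ and all $d\ge K_p\ln^3(1/\epsilon)$. The optimal robustness of a $(1+\epsilon)$-consistent algorithm in $\ell_p^d$, deterministic or randomized, for functions or for bodies, is*
$$\Theta_p\big(d\,\epsilon^{-\kappa_p}\big).$$

A dimension that does not grow with $1/\epsilon$ already comes close to this exponent.

**Theorem 5.3.** *For every sufficiently large fixed $d$, a $(1+\epsilon)$-consistent algorithm for function chasing in $\ell_p^d$ has robustness $\Omega_{p,d}(\epsilon^{-\kappa_p+O_p(1/d)})$ as $\epsilon\to0$.*

## 6 Concluding Remarks

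Conditioning on the path of the advice reduces the consistency–robustness tradeoff of convex chasing to a geometric question about how fast one can retreat from a path. In $\ell_p$ the answer is governed by the asymmetry of the norm. The tradeoff is polynomial with exponent $\kappa_p$ in the interior of the range of $p$, and exponential at its two ends. Our sharp bounds exclude $p=2$, where $\kappa_2=1$ and the constant in Theorem 4.1 diverges.

**Future Directions.** We have not determined the exact exponent in a fixed dimension; Theorems 4.1 and 5.3 leave a window of width $O(1/d)$. It would also be interesting to characterize the finite-dimensional norms that have a polynomial tradeoff. Bounded asymmetry is sufficient, but we do not claim that it is necessary.

## Appendix A. Proofs for Section 2

**Proof of Lemma 1.** By Young's inequality, $\Delta(x,y)\ge0$, with equality only when $x=y$. So $F(s)=\Delta(1,s)/\Delta(s,1)$ is continuous for $s\ne1$. At $s=1$ the numerator and denominator both have a double zero with second derivative $p-1$, so $F(s)\to1$. Also $F(s)\to p-1$ as $|s|\to\infty$, and $F(0)=1/(p-1)$.

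If $p<2$, then $F(0)$ exceeds both limits. If $p>2$, then for $s<0$,
$$\Delta(1,s)-(p-1)\Delta(s,1)=|s|^{p-1}-(p-1)|s|+\tfrac1p-\tfrac{p-1}{p'},$$
which is positive for large $|s|$. Again some value of $F$ exceeds both limits. In either case the supremum is finite and attained, and it has the stated lower bound.

By homogeneity when $x\ne0$, and by continuity when $x=0$, the number $\kappa_p$ is the least constant with $\Delta(x,y)\le\kappa_p\Delta(y,x)$ for all reals $x,y$. The divergence for exponent $p'$ evaluated at $(y^{\langle p-1\rangle},x^{\langle p-1\rangle})$ equals $\Delta(x,y)$. Hence $\kappa_{p'}=\kappa_p$.

Finally, for unit vectors in $\ell_p$ we have $J_u(v)=\sum_iv_iu_i^{\langle p-1\rangle}$. Therefore
$$1-J_v(u)=\sum_i\Delta(u_i,v_i)\le\kappa_p\sum_i\Delta(v_i,u_i)=\kappa_p\big(1-J_u(v)\big).\qquad\blacksquare$$

## Appendix B. Proofs for Section 3

### B.1 Proof of Lemma 2

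A committed algorithm has already paid at least $1-2\epsilon$. Its next move costs at least $\|x_1-a_0\|-2\epsilon$. After step $k$ the adversary may request $\{a_k\}$, which costs the algorithm $\delta_kD_k$ and costs the advice nothing. With the convention $x_0=a_0$, consistency gives
$$1-4\epsilon+\sum_{j\le k}\|x_j-x_{j-1}\|+\delta_kD_k\le(1+\epsilon)\Big(1+\sum_{j\le k}m_j\Big),$$
which is (1).

Let $\sigma_k\ge0$ be the slack in (1), with $\sigma_0=5\epsilon$ and $\delta_0=0$. We have
$$\|x_k-x_{k-1}\|\ge\ell_k(x_k-x_{k-1})=m_k-\delta_k\ell_k(a_k)+\delta_{k-1}\ell_k(a_{k-1}).$$
Substituting this into $\sigma_k-\sigma_{k-1}$ gives
$$\sigma_k+\delta_kP_k^+\le\sigma_{k-1}+\delta_{k-1}P_k+\epsilon m_k .$$

Set $P_0^+=P_1$ and $Y_k=\delta_k+\sigma_k/P_k^+$. Since $P_k\ge P_{k-1}^+$ and $\sigma_{k-1}\ge0$, the right side is at most $P_kY_{k-1}+\epsilon m_k$. Dividing by $P_k^+G_k=P_kG_{k-1}$ yields
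$$\frac{Y_k}{G_k}\le\frac{Y_{k-1}}{G_{k-1}}+\frac{\epsilon m_k}{P_kG_{k-1}}.$$
Now sum over $k$, and use $Y_0=5\epsilon/P_1$ and $\delta_k\le Y_k$. $\blacksquare$

### B.2 Proof of Theorem 3.1

Both spaces contain $\ell_1^2$ isometrically, and we work in that plane. Let $a_0=(1/3,2/3)$. First request $f(x)=\|x-a_0\|$ with advice $a_0$. The request $\{a_0\}$ could follow, so the response $x$ satisfies $\|x\|+2\|x-a_0\|\le1+\epsilon$. Hence $\|x-a_0\|\le\epsilon$, and the algorithm is committed. Staying at the origin costs $1$.

Obtain $a_k$ from $a_{k-1}$ by multiplying its smaller coordinate by $4$. Let $\ell_k$ be that coordinate minus the other one. Then
$$D_k=2^k,\qquad m_k=D_{k-1},\qquad P_k=P_k^+=\tfrac43D_{k-1}.$$
So $G_k=1$, and Lemma 2 gives $\delta_n\le\frac34\epsilon(n+5)$. For $n=\lfloor2/(3\epsilon)\rfloor-5$ we get $\delta_n\le1/2$. Thus $\mathrm{ALG}\ge\|x_n\|\ge2^{n-1}\ge2^{2/(3\epsilon)-7}$, while $\mathrm{OPT}\le1$. $\blacksquare$

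## Appendix C. Proofs for Section 4

### C.1 Proof of Lemma 3

Let $A_t$ and $B_t$ be the costs through round $t$. While one of them is zero, follow that trajectory. Afterwards, let $R_t$ be the least integer power of two that is at least $\min\{A_t,B_t\}$. Follow a trajectory whose cost through round $t$ is at most $R_t$, and switch only when forced.

For each value $R$, each of the two trajectories is followed during at most one interval. Routing all switches through the origin, such an interval costs at most $2R$. The total is at most $4\sum R\le8R_T\le16\min\{A,B\}$. $\blacksquare$

### C.2 Useful Lemmas

For a unit vector $u$, define $W_u(z)=\|z\|-J_u(z)$. This function is nonnegative, positively homogeneous and subadditive. It satisfies $W_u(u)=0$ and $W_u(-u)=2$.

**Lemma 6.** *Suppose the asymmetry is at most $\kappa$. For unit vectors $u,v$ and reals $\tau\le\phi$ with $0\le\phi<1$,*
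$$W_u(v-\tau u)\le(1-\phi)^{-\kappa}\,W_u(v).$$

*Proof.* For $\tau\le0$, subadditivity gives $W_u(v-\tau u)\le W_u(v)$. For $\tau\in[0,1)$, put $z=v-\tau u$, so that $\|z\|\ge1-\tau$. Then
$$\frac{d}{d\tau}W_u(z)=1-J_{z/\|z\|}(u)\le\kappa\Big(1-\frac{J_u(z)}{\|z\|}\Big)\le\frac{\kappa}{1-\tau}\,W_u(z).$$
Hence $(1-\tau)^\kappa W_u(v-\tau u)$ is nonincreasing in $\tau$. $\blacksquare$

Let $\lambda=(1-w)^\kappa$ and $\delta=1-\lambda$, with $w$ as in line 4 of PSC.

**Lemma 7.** *Let $D,Q>0$ and $\phi=w(1+w)/(1+2w-w^2)$. Then:*

* *(a) $\lambda D\le2^\kappa Q$, and $\phi\le w\le\delta\le\kappa(D/Q)^{1/\kappa}$;*
* *(b) $d\lambda=-\lambda\phi\,d\ln(D/Q)$;*
* *(c) $\lambda(1-\phi)^{-\kappa}\le1-w^2/3$;*
* *(d) $2\eta\lambda\phi D/Q\le w^2/3$.*

*Proof.* The definition of $w$ gives $\lambda D/Q=(w(1+w))^\kappa\le2^\kappa w$. We have $\phi\le w$ because $w^2\le w$. Also $w\le\delta\le\kappa w$ and $w\le(D/Q)^{1/\kappa}$. These facts prove (a) and, with $\eta=2^{-\kappa}/6$, also (d).

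For (b), divide $d\ln\lambda=-\kappa\,dw/(1-w)$ by
$$d\ln(D/Q)=\kappa\,\frac{1+2w-w^2}{w(1-w^2)}\,dw .$$
For (c), note that $\frac{1-w}{1-\phi}=1-\frac{w^2}{1+2w}\le1-\frac{w^2}3$ and that $\kappa\ge1$. $\blacksquare$

### C.3 Proof of Theorem 4.1

In this proof $B$ denotes the cost of the trajectory from Lemma 3, so $B\le16A$. We may assume $A>0$.

**A continuous simulation.** We replay each round in three continuous phases. Throughout, $x=b+\lambda(a-b)$, where $\lambda$ is determined by the current values of $D=\|a-b\|$ and $Q$. At the end of the round, $Q$ and $x$ agree with those of PSC.

Let $\mathrm{cost}$ be the length of the simulated path plus the service charges described below. We track the potentials
$$\Phi=\mathrm{cost}+\delta D,\qquad\Psi=\mathrm{cost}-\lambda D=\Phi-D.$$
Both start at zero. The point $x$ moves continuously, also where $D=0$ or $Q=0$, because $\|x-b\|\le\min\{D,2^\kappa Q\}$. Each phase splits into finitely many intervals in whose interiors everything is continuously differentiable. It therefore suffices to bound derivatives. Write $u=(a-b)/D$.

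**Phase I: the advice moves.** The point $a$ travels from $a_{t-1}$ to $a_t$ with unit velocity $v$, and $b$ is fixed. Let $g=J_u(v)=D'$. Set $Q'=-\eta(1-g)$ while $Q>0$.

While $Q>0$, Lemma 7(b) gives
$$x'=\lambda(v-\phi g\,u)-\eta(1-g)\,\lambda\phi\,\frac DQ\,u .$$
Since $(\lambda D)'=J_u(x')$, we have $\Psi'=W_u(x')$. Moreover $W_u(v)=1-g$ and $\phi g\le\phi$. Subadditivity, Lemma 6 and Lemma 7(c, d) now give
$$\Psi'\le(1-g)\Big(\lambda(1-\phi)^{-\kappa}+2\eta\lambda\phi\frac DQ\Big)\le1-g .$$
Once $Q=0$, we have $x=b$ and $\Psi'=0$. In both cases,
$$\Psi'\le-Q'/\eta,\qquad\Phi'=\Psi'+g\le1.\tag{2}$$

**Phase II: the baseline moves.** The point $b$ travels from $b_{t-1}$ to $b_t$ with unit velocity $v$, the point $a$ is fixed, and $Q'=\rho$. Here
$$x'=\delta v+\lambda'D\,u,\qquad(\delta D)'=\delta D'-\lambda'D.$$
Since $|D'|\le1$, Lemma 7(b) gives $\lambda'D=-\lambda\phi(D'-\rho D/Q)\ge-\phi$. Therefore
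$$\Phi'\le2\delta+2(\lambda'D)_-\le4\delta,\qquad\Psi'=\Phi'-D'\le5.\tag{3}$$

**Phase III: service.** Both $a$ and $b$ are fixed. We first charge $\min\{f_t(a_t),f_t(b_t)\}$. We then run for time $|s|$, where $s=f_t(a_t)-f_t(b_t)$.

*Case $s>0$.* Charge service at rate $\lambda$, and set $Q'=-\eta$ while $Q>0$. The point $x$ moves toward $b$ at speed $\eta\lambda\phi D/Q$. So
$$\Phi'=\Psi'=\lambda+2\eta\lambda\phi D/Q\le1-w+w^2/3\le1 .$$
Once $Q=0$, both derivatives vanish. Thus $\Psi'\le-Q'/\eta$ and $\Phi'\le1$, as in (2).

*Case $s<0$.* Charge service at rate $\delta$, and set $Q'=\rho$. The point $x$ moves straight toward $a$, so $\Phi'=\Psi'=\delta$. The bounds in (3) hold.

In either case the charging rate is nonincreasing in time. The total charge is thus at least $\lambda f_t(a_t)+\delta f_t(b_t)$ for the final $\lambda$, which is at least $f_t(x_t)$ by convexity. Together with the triangle inequality for movement, this shows that $\mathrm{ALG}\le\mathrm{cost}$.

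**Robustness.** Let $\beta$ be the running total of time spent with $Q'=\rho$, and let $\beta_T$ be its final value. Let $Z=\sum_t\min\{f_t(a_t),f_t(b_t)\}$. Then $B=\beta_T+Z$, and the total decrease of the reserve is $\rho\beta_T-Q_T$. By (2), (3) and Lemma 7(a),
$$\mathrm{ALG}\le\Psi_T+2^\kappa Q_T\le\frac{\rho\beta_T-Q_T}{\eta}+5\beta_T+Z+2^\kappa Q_T\le(6\cdot2^\kappa\rho+5)B .$$
Lemma 3 contributes the remaining factor $16$.

**Consistency.** The time spent in Phase I and in the case $s>0$ adds up to $A-Z$. So (2) and (3) give
$$\mathrm{ALG}\le\Phi_T\le A+4\int_0^{\beta_T}\delta\,d\beta .$$
At all times $D\le A+B\le17A$. The reserve decreases by at most $2\eta A\le A$ in total, so $Q\ge\rho\beta-A$. If $\rho\beta\ge2A$, then $Q\ge\rho\beta/2$, and Lemma 7(a) yields
$$\delta\le\kappa\Big(\frac{34A}{\rho\beta}\Big)^{1/\kappa}.$$
If $\rho\beta<2A$, the same bound holds because its right side exceeds $1$. Since $\beta_T\le16A$,
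$$4\int_0^{\beta_T}\delta\,d\beta\le4\kappa\Big(\frac{34A}{\rho}\Big)^{1/\kappa}\frac{(16A)^{1-1/\kappa}}{1-1/\kappa}\le\frac{136\,\kappa^2}{\kappa-1}\,\rho^{-1/\kappa}A=\epsilon A .$$

The final claim of the theorem follows from Lemma 1 and Fact 1. $\blacksquare$

## Appendix D. Proofs for Section 5

### D.1 One Step of the Advice

Let $a\in\ell_p^N$ have positive coordinates and norm $D$. Let $S$ be a set of coordinates, with *mass* $\pi=\sum_{i\in S}a_i^p/D^p$. For small $h>0$, an *$(S,h)$-step* multiplies the coordinates in $S$ by $1+\xi h$ and all others by $1+h$. Here $\xi$ is the maximizer from Lemma 1.

Let $\ell$ be the norming functional of the displacement, and put $\nu=(1-\pi+\pi|\xi|^p)^{1/p}$. Direct computation shows that the step has length $m=h\nu D$, new norm $RD$ and price $P=c(\pi)D$, where
$$R=\big((1-\pi)(1+h)^p+\pi(1+\xi h)^p\big)^{1/p},\qquad c(\pi)=1-\big(1-\pi+\pi\xi^{\langle p-1\rangle}\big)\nu^{1-p}.$$
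These are smooth functions of $(\pi,h)$ near $(0,0)$.

We have $c(0)=0$ and $c'(0)=\Delta(1,\xi)>0$. The relative waste $(P-P^+)/D=h\nu-R+1$ vanishes when $\pi=0$ and when $h=0$. Its mixed derivative at $(0,0)$ is
$$\frac{|\xi|^p-1}{p}-(\xi-1)=\Delta(\xi,1).$$
So the relative waste equals $\pi h\,(\Delta(\xi,1)+O(\pi+h))$. Since $\Delta(1,\xi)=\kappa\,\Delta(\xi,1)$, for sufficiently small $\pi,h>0$ we have $P^+>0$ and
$$\ln R=h\big(1+O(\pi+h)\big),\qquad\ln\frac P{P^+}=h\Big(\frac1\kappa+O(\pi+h)\Big),\tag{4}$$
$$\frac mP=O\Big(\frac h\pi\Big),\qquad\Big|\frac{d\ln c}{d\ln\pi}\Big|\le2.\tag{5}$$
In particular, we may assume $e^{h/2}\le R\le2$.

### D.2 Proof of Lemma 4

**The path.** Choose a constant $s_0\ge12$ so large that masses up to $2s_0^{-2}$ are small enough for Section D.1. Set
$$h=1/L,\qquad n=\lceil2\kappa L^2\rceil,\qquad\hat\pi_k=(s_0+kh)^{-2}.$$
Since $nh\le2\kappa L+1$, we can choose $K$ so that $2/N\le h\hat\pi_k/s_0$ for all $k\le n$.

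Step $k$ is an $(S_k,h)$-step. To form $S_k$, take coordinates in cyclic order, starting just after the end of $S_{k-1}$, until their mass first reaches $\hat\pi_k$.

At any time, the numbers of times that two coordinates have been selected differ by at most one. For small $h$, their $p$-th powers are therefore within a factor $2$ of each other. So each coordinate has mass at most $2/N$, and the mass $\pi_k$ of $S_k$ satisfies
$$\hat\pi_k\le\pi_k\le(1+h/s_0)\hat\pi_k .$$

**The prices are nondecreasing.** We have $|\ln\pi_{k+1}-\ln\pi_k|\le3h/s_0$. By (5) and $R\ge e^{h/2}$,
$$\ln(P_{k+1}/P_k)\ge h/2-6h/s_0\ge0 .$$
So Lemma 2 applies.

**The lag grows slowly.** Note that $\sum_kh\pi_k=O(1)$ and $nh^2=O(1)$. Summing (4) over the steps gives $G_k=\Theta(D_k^{1/\kappa})$, uniformly for $k\le n$. Also $D_k\ge e^{kh/2}$. By (5),
$$\sum_{j\le n}\frac{m_j}{P_jG_{j-1}}=O\Big(\sum_{j\ge1}h\,(s_0+jh)^2e^{-jh/(2\kappa)}\Big)=O(1).$$
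Finally, $P_1=c(\pi_1)=\Omega(1)$. Lemma 2 thus provides a constant $K_1\ge1$ with
$$\delta_k\le K_1\,\epsilon\,D_k^{1/\kappa}\qquad(k\le n).$$

We have $D_n\ge e^{\kappa L}=\epsilon^{-\kappa}$. Let $k$ be the last index with $D_k\le(2K_1\epsilon)^{-\kappa}$. For small $\epsilon$ it satisfies $1\le k<n$. Then $\delta_k\le1/2$ and $D_k\ge\frac12(2K_1\epsilon)^{-\kappa}$. Hence $\|x_k\|\ge\frac14(2K_1\epsilon)^{-\kappa}$. $\blacksquare$

### D.3 Proof of Lemma 5

Let $z_t=\delta_ty_t$ and $d_t=|\delta_t-\delta_{t-1}|$. Then
$$\|x_t-x_{t-1}\|^p=d_t^p+\|z_t-z_{t-1}\|^p.$$
Put $e_t=\|x_t-x_{t-1}\|-d_t\ge0$ and $V=\sum_t(\delta_t-\delta_{t-1})_+$, so that $\sum_td_t=1-\delta_T+2V$. A final request $\{a_0\}$ would cost the algorithm at least $\delta_T$. Consistency therefore gives
$$\sum_te_t+2V\le\epsilon.\tag{6}$$

For $\theta\in(0,1]$, Hölder's inequality gives
$$\|x_t-x_{t-1}\|\ge(1-\theta^{p'})^{1/p'}d_t+\theta\|z_t-z_{t-1}\|.$$
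Since $(1-\theta^{p'})^{1/p'}\ge1-\theta^{p'}$, it follows that
$$\|z_t-z_{t-1}\|\le e_t/\theta+\theta^{p'-1}d_t .$$

Let $\bar\delta=\max\{\delta_t,\delta_{t-1}\}>\epsilon$. Because $\|y_t\|,\|y_{t-1}\|\le r$,
$$\bar\delta\,\|y_t-y_{t-1}\|\le\|z_t-z_{t-1}\|+rd_t .$$
Choose $\theta=(\epsilon/\bar\delta)^{1/p'}$. Then $\theta\bar\delta\ge\epsilon$ and $\theta^{p'-1}=(\epsilon/\bar\delta)^{1/p}$, so
$$\|y_t-y_{t-1}\|\le\frac{e_t}\epsilon+\psi(\bar\delta)\,d_t,\qquad\text{where }\ \psi(\delta)=\frac{(\epsilon/\delta)^{1/p}+r}{\delta}.$$

The function $\psi$ is decreasing, so $\psi(\bar\delta)d_t\le\big|\int_{\delta_{t-1}}^{\delta_t}\psi\big|$. These integrals sum to at most
$$\int_\epsilon^1\psi+2V\psi(\epsilon)\le p+rL+\frac{2V(1+r)}{\epsilon}.$$
With (6), the total movement of $y$ is at most $p+rL+1+r\le p+2$. $\blacksquare$

### D.4 Proof of Theorem 5.1

Let $C=C(\ell_p^{d-N})$. Call an instance of body chasing in $\ell_p^{d-N}$ *$r$-small* if its bodies lie in the ball of radius $r$ about the origin and its optimum is at most $r$.

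**Claim.** *Every online algorithm pays more than $Cr/9$ on some $r$-small instance.*

Suppose some algorithm pays at most $Mr$ on all $r$-small instances. A single-point request shows that $M\ge1$. By scaling, such an algorithm exists for every $r$.

On a general instance, stay at the origin while the optimum is zero. Afterwards, let $R$ be the least integer power of two that is at least the current optimum. Whenever $R$ changes, return to the origin and start a fresh copy of the algorithm with radius $R$. Feed it the current and later bodies, intersected with the ball of radius $R$.

An optimal path of length at most $R$ stays in that ball, so each copy sees an $R$-small instance. Including the return to the origin, it pays at most $2MR$. The total is at most $8M\cdot\mathrm{OPT}$. Hence $M\ge C/8$, which proves the claim.

**Part 1.** Fix a $(1+\epsilon)$-consistent, $\gamma$-robust algorithm, and let $r=\min\{1/(L+1),1/C\}$. Its responses to the cones of Section 5.2 define an online algorithm $(y_t)$ for the bodies $(K_t)$. From the first round with $\delta_t\le\epsilon$ onward, we let $y_t$ be an arbitrary feasible point.

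Use the claim to present an $r$-small instance on which $(y_t)$ pays more than $Cr/9$, and then present the body $\{0\}$. The algorithm $(y_t)$ is now back at the origin, so the claim applies to its continuation. Repeat this $J=\lceil9(p+3)/(Cr)\rceil$ times in total.

The movement of $(y_t)$ then exceeds $p+2$. By Lemma 5, some round has $\delta_t\le\epsilon$. Stop at the first such round. There $\|x_t-a_0\|\le\delta_t(1+r)\le2\epsilon$, so the algorithm is committed to $a_0$. Continue with the path of Lemma 4, which forces $\mathrm{ALG}\ge c\,\epsilon^{-\kappa}$.

An offline solution serves the cones within the bodies $K_t$, returns to the origin, and stays there during the segment requests. Thus
$$\mathrm{OPT}\le2rJ\le20(p+3)/C .$$
It follows that $\gamma\ge c\,C\,\epsilon^{-\kappa}/(20(p+3))$.

**Part 2.** Let $r=1/(L+1)$, and let $e$ be a unit vector in the second summand. Let $K_t$ alternate between $\{re\}$ and $\{0\}$, and let the baseline follow these points. While $\delta_t>\epsilon$, the point $y_t$ moves a distance $r$ in each round. By Lemma 5, the algorithm is committed within $\lceil(p+3)/r\rceil$ rounds.

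The baseline then goes to the origin and stays there while we apply Lemma 4. We obtain $B\le p+5$ and $\mathrm{ALG}\ge c\,\epsilon^{-\kappa}$. $\blacksquare$

### D.5 Proof of Theorem 5.3

Let $h=1/d$, and define $\zeta>0$ by $\zeta^d=(1+\xi h)/(1+h)$. Let $a_0$ be the unit vector proportional to $(1,\zeta,\dots,\zeta^{d-1})$. As in Section B.2, the request $f(x)=\|x-a_0\|$ commits the algorithm, and staying at the origin costs $1$.

Now perform $(\{i\},h)$-steps for $i=1,2,\dots,d,1,2,\dots$ in cyclic order. The first step maps $a_0$ to $(1+h)\zeta$ times its cyclic shift. Hence every step is a shifted and scaled copy of the first, with the same mass $\pi=O(1/d)$.

Consequently $D_k=R^k$, $P_k=c(\pi)R^{k-1}$ and $G_k=G^k$ for constants $R,G>1$, and the ratio $m_k/P_k$ does not depend on $k$. By (4),
$$\kappa':=\frac{\ln R}{\ln G}=\kappa+O(1/d).$$
The sum in Lemma 2 is a convergent geometric series, so $\delta_k=O_{p,d}(\epsilon D_k^{1/\kappa'})$. The lag therefore stays at most $1/2$ until $D_k=\Omega_{p,d}(\epsilon^{-\kappa'})$. At that point $\mathrm{ALG}\ge D_k/2$, while $\mathrm{OPT}\le1$. $\blacksquare$
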